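# An elementary proof of the Hirshberg–Phillips obstruction to finite Rokhlin dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirshberg and Phillips proved that no nontrivial compact Lie group acts on $\mathcal Z$ or $\mathcal O_\infty$ with the $X$-Rokhlin property, and proved a corresponding statement for UHF algebras. Their proof rests on the Atiyah–Segal completion theorem for $C^*$-algebras and on the theory of strongly self-absorbing algebras. We prove the full theorem from one matrix identity and the index map of the Toeplitz extension.

## 1. Introduction

Let $\alpha$ be an action of a compact group $G$ on a unital $C^*$-algebra $A$. Let $X$ be a compact Hausdorff free $G$-space, and let $\gamma$ be the induced action on $C(X)$. The action $\alpha$ has the **$X$-Rokhlin property** [HP] if, for all finite sets $F_0\subset C(X)$, $F\subset A$ and all $\varepsilon>0$, there is a unital completely positive map $Q\colon C(X)\to A$ with
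$$\|Q(ff')-Q(f)Q(f')\|<\varepsilon,\qquad \|Q(\gamma_g(f))-\alpha_g(Q(f))\|<\varepsilon,\qquad \|[Q(f),a]\|<\varepsilon$$
for all $f,f'\in F_0$, $g\in G$ and $a\in F$.

For finite $G$, the action has **finite Rokhlin dimension with commuting towers** [HWZ] if there is $d\ge 0$ with the following property. For every finite $F\subset A$ and every $\varepsilon>0$, there are positive contractions $f_g^{(l)}\in A$ ($g\in G$, $0\le l\le d$) which, up to $\varepsilon$, commute with each other and with $F$ and satisfy
$$f_g^{(l)}f_h^{(l)}=0\quad(g\ne h),\qquad \alpha_h(f_g^{(l)})=f_{hg}^{(l)},\qquad \sum_{g,l}f_g^{(l)}=1. \tag{1}$$

**Theorem A** (Hirshberg–Phillips [HP, Theorem 4.6 and Corollary 4.8]). *Let $G$ be a compact Lie group, not necessarily connected. Suppose that either*

1. *$G$ is nontrivial, and $A$ is the Jiang–Su algebra $\mathcal Z$ or the Cuntz algebra $\mathcal O_\infty$; or*
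2. *$G$ has an element of prime order $p$, and $A=D$ or $A=D\otimes\mathcal O_\infty$, where $D$ is a UHF algebra whose supernatural number is not divisible by $p$.*

*Then no action of $G$ on $A$ has the $X$-Rokhlin property, for any compact free $G$-space $X$. If $G$ is finite, no action of $G$ on $A$ has finite Rokhlin dimension with commuting towers.*

### Previous work

The only proof of the full theorem that I know of is the original one. It has four steps.

- A result of Atiyah and Segal is used to show that a power of the augmentation ideal of $R(G)$ annihilates $K_*^G(A)$.
- Theorems of Dadarlat–Winter and Winter on strongly self-absorbing algebras give a homotopy from $\alpha\otimes\mathrm{id}$ to the trivial action.
- Phillips's completion theorem [Ph], which uses representable $K$-theory of $\sigma$-$C^*$-algebras, compares the completed equivariant $K$-groups at the two ends.
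- The two completions are computed and found to differ.

Gardella [Ga] found a different obstruction for infinite compact Lie groups; it does not apply to finite groups. Arano and Kubota [AK] recast the homotopy invariance in equivariant $KK$-theory.

The closest recent result is due to Izumi and Ohara [IO, Theorem 5.4]. They consider a cyclic $p$-group $G$ and a strongly self-absorbing $G$-algebra $A$ in the equivariant bootstrap class, with $K_0(A)$ not uniquely $p$-divisible. Using equivariant $KK$-theory, they prove that $R(G)\to K_0^G(A)$ is injective. For those actions, this can replace the last three steps.

### What is new

We give a direct proof of the following more general statement.

**Theorem B.** *Let $\alpha$ be an action of a compact group $G$ on a unital $C^*$-algebra $A$. Suppose that $\alpha$ has the $X$-Rokhlin property, or that $G$ is finite and $\alpha$ has finite Rokhlin dimension with commuting towers. Let $g\in G$ have prime order $p$. If $K_1(A)=0$, $K_0(A)$ has no element of order $p$, and $\alpha_g$ acts trivially on $K_0(A)$, then $[1_A]\in pK_0(A)$.*

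The proof uses no equivariant $K$-theory or $KK$-theory, classifying spaces, completions, homotopies of actions or self-absorption. It does not use Bott periodicity either. Beyond the definitions of $K_0$ and $K_1$, it needs two textbook facts [RLL, Chapters 3–9].

- **Stability.** The corner embeddings $E\to M_p(E)$ and $E\to\mathcal K\otimes E$ induce isomorphisms on $K_0$ and $K_1$.
- **Exactness.** An ideal $I\subset E$ gives a natural exact sequence
$$K_1(I)\to K_1(E)\to K_1(E/I)\xrightarrow{\ \partial\ }K_0(I)\to K_0(E).$$

The reduction to prime order, and the transfer of a relation from $C(X)$ to $A$, are as in [HP]. Identity (2) below is the classical identity behind generalized Clifford algebras [Po, MN]. Lemma 3 also follows from known exact sequences for cyclic crossed products [Bl, §10.7]. We prove it directly, borrowing from Pimsner and Voiculescu [PV] the idea of using the Toeplitz extension.

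**Proof of Theorem A from Theorem B.** In case 1, $G$ is finite or contains a circle, so it has an element $g$ of some prime order $p$. In case 2, take $g$ of the given order $p$.

In all cases $K_1(A)=0$, and $K_0(A)$ is a subgroup of $\mathbb Q$ with $[1_A]=1$. For $\mathcal Z$ and $\mathcal O_\infty$ this subgroup is $\mathbb Z$ [JS, Cu]. For $D$ and $D\otimes\mathcal O_\infty$, by continuity of $K$-theory, it consists of the fractions whose denominators divide the supernatural number of $D$. Thus $1/p\notin K_0(A)$.

An automorphism of a subgroup of $\mathbb Q$ that fixes $1$ is the identity. So if an action as in Theorem A existed, Theorem B would apply and give $1/p\in K_0(A)$. ∎

**Notation.** Fix a prime $p$ and put $\omega=e^{2\pi i/p}$. In $M_p$, let $\Lambda=\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$, and let $S$ be the cyclic shift $\delta_j\mapsto\delta_{j+1}$. Then $\Lambda S\Lambda^*=\omega S$. From now on $\alpha$ denotes the single automorphism $\alpha_g$, so $\alpha^p=\mathrm{id}$. Maps are applied to matrices entrywise.

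## 2. Freeness gives an invertible eigenvector

The matrix $a\Lambda+bS$ over the polynomial ring $\mathbb C[a,b]$ has characteristic polynomial
$$\prod_{j=0}^{p-1}(T-\omega^ja)-b^p=T^p-a^p-b^p.$$
By the Cayley–Hamilton theorem, any two commuting elements $a,b$ of a unital complex algebra therefore satisfy
$$(\Lambda\otimes a+S\otimes b)^p=1\otimes(a^p+b^p). \tag{2}$$

**Lemma 1.** *Let $\mathbb Z/p$ act freely on a compact Hausdorff space $X$, and let $\gamma$ be the automorphism of $C(X)$ induced by a generator. Then there are a power $N$ of $p$ and an invertible $u\in M_N(C(X))$ with $\gamma(u)=\omega u$.*

*Proof.* Given $x\in X$, choose a continuous $f\ge0$ with $f(x)>0$ whose $p$ translates have disjoint supports. The function $z=\sum_{j=0}^{p-1}\omega^{-j}\gamma^j(f)$ satisfies
$$\gamma(z)=\omega z,\qquad z^p=\sum_{j=0}^{p-1}\gamma^j(f)^p\ge0,\qquad z(x)\neq 0.$$
By compactness there are such functions $z_0,\dots,z_n$ with $z_0^p+\dots+z_n^p>0$ everywhere. Define
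$$u_0=z_0,\qquad u_k=\Lambda\otimes u_{k-1}+S\otimes(z_k1)\in M_{p^k}(C(X))\quad(1\le k\le n).$$
By induction, $\gamma(u_k)=\omega u_k$. Since $z_k1$ is central, (2) gives $u_k^p=(z_0^p+\dots+z_k^p)1$. Take $u=u_n$. ∎

**Lemma 2.** *Under either Rokhlin hypothesis of Theorem B, there are a power $N$ of $p$ and an invertible $w\in M_N(A)$ with $\alpha(w)=\omega w$.*

*Proof.* We first find such a matrix over $A_\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$.

In the $X$-Rokhlin case, take $u$ from Lemma 1. Let $F_0$ consist of the entries of $u$ and $u^{-1}$, and choose $Q_m$ for $\varepsilon=1/m$. The bounded sequences $(Q_m(u))_m$ and $(Q_m(u^{-1}))_m$ define mutually inverse elements of $M_N(A_\infty)$, and $\alpha$ multiplies the first by $\omega$.

In the Rokhlin dimension case, taking $\varepsilon=1/m$ gives commuting positive elements of $A_\infty$ that satisfy (1) exactly. They generate an invariant unital subalgebra $C(Y)$. At each point of $Y$ some $f_h^{(l)}$ is nonzero, and its translates by nontrivial group elements vanish there. So $G$ acts freely on $Y$, and Lemma 1 applies.

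In both cases, lift the resulting element to a bounded sequence $(w_m)$ in $M_N(A)$. Replace $w_m$ by $\frac1p\sum_{j=0}^{p-1}\omega^{-j}\alpha^j(w_m)$. This does not change the class of the sequence, and it makes $\alpha(w_m)=\omega w_m$. The class is invertible, so $w_m$ is invertible for large $m$. ∎

## 3. Classes fixed by the dual automorphism

Let $E$ be a $C^*$-algebra with an automorphism $\beta$ such that $\beta^p=\mathrm{id}$. Write $\widehat E=E\rtimes_\beta\mathbb Z/p$, and let $\iota\colon E\to\widehat E$ be the inclusion. Each element of $\widehat E$ is uniquely a sum $\sum_{j=0}^{p-1}a_jv^j$ with $a_j\in E$, where $v$ is a unitary multiplier with $v^p=1$ and $vav^*=\beta(a)$. Comparing coefficients shows that $E\mapsto\widehat E$ preserves equivariant short exact sequences. We also use the following observation.

> $(*)$ If $E=E_0\oplus\beta(E_0)\oplus\dots\oplus\beta^{p-1}(E_0)$ is a direct sum of ideals, then $E_0\subset\widehat E$ induces an isomorphism on $K_1$.

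Indeed, $e_{ij}\otimes a\mapsto v^iav^{-j}$ is an isomorphism $M_p(E_0)\to\widehat E$, so stability applies.

Put $B=\widehat A$. Let $\theta$ be the automorphism of $B$ that fixes $A$ and sends $v$ to $\omega v$, and let $t=\theta_*$ on $K_0(B)$.

**Lemma 3.** *If $K_1(A)=0$, then $\ker(1-t)\subset\iota_*K_0(A)$.*

*Proof.* On $\ell^2(\mathbb Z_{\ge0})$, let $s$ be the unilateral shift, $q=1-ss^*$ and $\lambda=\operatorname{diag}(1,\omega,\omega^2,\dots)$. Let $\mathcal T=C^*(s)$. The Toeplitz extension tensored with $A$ is
$$0\to I\to E\to L\to0,\qquad I=\mathcal K\otimes A,\quad E=\mathcal T\otimes A,\quad L=C(\mathbb T,A).$$
Give $E$ the automorphism $\operatorname{Ad}\lambda\otimes\alpha$. Since $\lambda s\lambda^*=\omega s$, it induces on $L$ the automorphism sending $f$ to $\zeta\mapsto\alpha(f(\omega\zeta))$. The inclusions $\iota$ map this extension into the extension
$$0\to\widehat I\to\widehat E\to\widehat L\to0.$$

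*Step 1: $\iota_*\colon K_1(L)\to K_1(\widehat L)$ is onto.* Let $J\subset L$ be the ideal of functions vanishing at the $p$th roots of unity. The quotient $L/J$ is a sum of $p$ cyclically permuted copies of $A$. By $(*)$, $K_1(\widehat{L/J})\cong K_1(A)=0$, so $K_1(\widehat J)\to K_1(\widehat L)$ is onto.

The ideal $J$ is also a sum of $p$ cyclically permuted ideals, one for each arc. By $(*)$, $K_1(J)\to K_1(\widehat J)$ is onto. The composite surjection $K_1(J)\to K_1(\widehat L)$ factors through $K_1(L)$.

*Step 2: identifying $K_0(B)$ with $K_0(\widehat I)$.* Regard $\mathcal T$ and $B$ as subalgebras of $\widehat E$. The projection $q$ commutes with $B$, so $\kappa(b)=qb$ defines a homomorphism $B\to\widehat I$. Under the isomorphism
$$\widehat I\to\mathcal K\otimes B,\qquad (k\otimes a)v^j\mapsto k\lambda^j\otimes av^j,$$
it becomes $b\mapsto q\otimes b$. By stability, both $\kappa$ and its restriction $A\to I$ induce isomorphisms on $K_0$.

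*Step 3: fixed classes are indices.* In $\widehat E$, the isometry $s$ commutes with $A$ and satisfies $vs=\omega sv$. Hence $bs=s\theta(b)$ for $b\in B$, and so
$$b=bq+bss^*=\kappa(b)+s\theta(b)s^*.$$
For a projection $P$ in a matrix algebra over $B$, this is an orthogonal decomposition whose second term is equivalent to $\theta(P)$. Thus $[\kappa(P)]=[P]-[\theta(P)]$ in $K_0(\widehat E)$.

Now let $x\in K_0(B)$ satisfy $tx=x$. Then $\kappa_*x$ maps to zero in $K_0(\widehat E)$, so it lies in $\partial K_1(\widehat L)$. By Step 1, naturality of $\partial$, and Step 2,
$$\partial K_1(\widehat L)=\partial\,\iota_*K_1(L)=\iota_*\partial K_1(L)\subset\iota_*K_0(I)=\kappa_*\iota_*K_0(A).$$
Since $\kappa_*$ is injective, $x\in\iota_*K_0(A)$. ∎

## 4. Proof of Theorem B

Let $\rho\colon B\to M_p(A)$ be the regular representation:
$$\rho(a)=\operatorname{diag}\bigl(a,\alpha^{-1}(a),\dots,\alpha^{-(p-1)}(a)\bigr),\qquad\rho(v)=S.$$
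Let $r\colon K_0(B)\to K_0(A)$ be the induced map, and let $e$ be the projection $\frac1p\sum_{j=0}^{p-1}v^j$. Then
$$r\circ t=r,\qquad r\circ\iota_*=p\cdot\mathrm{id},\qquad r[e]=[1_A]. \tag{3}$$
The first identity holds because $\rho\circ\theta=\operatorname{Ad}\Lambda\circ\rho$. The second holds because $\alpha$ acts trivially on $K_0(A)$. The third holds because $\rho(e)$ is a rank one projection in $M_p$.

**The group $H=(1-t)K_0(B)$ has no element of order $p$.** Suppose that $y\in H$ and $(1-t)y=0$. By Lemma 3, $y=\iota_*x$ for some $x\in K_0(A)$. By (3), $r$ vanishes on $H$, so $px=r(y)=0$. Since $K_0(A)$ has no element of order $p$, we get $x=0$ and $y=0$. Therefore $1-t$ maps $H$ injectively into itself, and so does $(1-t)^p$.

Since $t^p=1$, the binomial theorem gives $(1-t)^p=p\,\varphi(t)$ for a polynomial $\varphi$ with integer coefficients. Hence multiplication by $p$ is injective on $H$.

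**The class $[e]$ is fixed by $t$.** Take $w\in M_N(A)$ from Lemma 2. In $M_N(B)$, the equation $\alpha(w)=\omega w$ says that $w^{-1}(1_N\otimes v)w=1_N\otimes\omega v$. Therefore
$$w^{-1}(1_N\otimes e)w=1_N\otimes\theta(e).$$
Similar projections have the same class, so $N(1-t)[e]=0$. Since $N$ is a power of $p$ and $(1-t)[e]\in H$, it follows that $(1-t)[e]=0$.

By Lemma 3 again, $[e]=\iota_*x$ for some $x\in K_0(A)$. Applying $r$ and using (3) gives $[1_A]=px$. ∎

This completes the proofs of Theorems A and B.

## References

[AK] Y. Arano and Y. Kubota, *A categorical perspective on the Atiyah–Segal completion theorem in KK-theory*, arXiv:1508.06815; *Compact Lie group actions with continuous Rokhlin property*, arXiv:1512.06333.

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[Cu] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.

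[Ga] E. Gardella, *Rokhlin dimension for compact group actions*, Indiana Univ. Math. J. 66 (2017), 659–703.

[HP] I. Hirshberg and N. C. Phillips, *Rokhlin dimension: obstructions and permanence properties*, Doc. Math. 20 (2015), 199–236.

[HWZ] I. Hirshberg, W. Winter and J. Zacharias, *Rokhlin dimension and C\*-dynamics*, Comm. Math. Phys. 335 (2015), 637–670.

[IO] M. Izumi and K. Ohara, *Toward the classification of strongly self-absorbing C\*-dynamical systems of compact groups*, arXiv:2603.12966.

[JS] X. Jiang and H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999), 359–413.

[MN] K. Morinaga and T. Nōno, *On the linearization of a form of higher degree and its representation*, J. Sci. Hiroshima Univ. Ser. A 16 (1952), 13–41.

[Ph] N. C. Phillips, *The Atiyah–Segal completion theorem for C\*-algebras*, K-Theory 3 (1989), 479–504.

[Po] H. S. A. Potter, *On the latent roots of quasi-commutative matrices*, Amer. Math. Monthly 57 (1950), 321–322.

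[PV] M. Pimsner and D. Voiculescu, *Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras*, J. Operator Theory 4 (1980), 93–118.

[RLL] M. Rørdam, F. Larsen and N. J. Laustsen, *An Introduction to K-Theory for C\*-Algebras*, Cambridge University Press, 2000.
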